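\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\er}{\mathbb R}
\newcommand{\qu}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\suppt}{\operatorname{suppt}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Hull}{\operatorname{Hull}}

\begin{document}

\title[Duals of Asplund spaces]{Duals of Asplund spaces need not be Plichko}
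\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using retractions associated to uncountable suitable models, we find two restrictions on subspaces of Plichko spaces which first appear at density $\omega_2$. The first one shows that the dual of the long James space $J(\omega_2)$ does not embed into any Plichko space. Hence there is an Asplund space whose bidual unit ball is not Valdivia under any equivalent norm, which solves a problem of Kalenda. It also shows that $\C([0,\omega_2])$ does not embed into any Plichko space, which answers a question from a survey by H\'ajek and Russo. The second one shows that no Radon--Nikod\'ym Valdivia compact space contains $[0,\omega_2]$, which solves a problem of Avil\'es and Kalenda. It also yields a positive result: the dual of every Asplund subspace of a Plichko space is $1$-Plichko.
\end{abstract}

\maketitle

\section{Introduction}

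Fabian and Godefroy proved in \cite{FG88} that the dual of every Asplund space has a projectional resolution of the identity. The other classical source of such resolutions is the class of Plichko spaces, that is, Banach spaces with a countably norming Markushevich basis; their topological counterparts are Valdivia compacta, see \cite{K00}. The two sources were brought together by Kubi\'s \cite{Ku09}: duals of Asplund spaces have a projectional skeleton, and Plichko spaces are precisely the spaces having a commutative one. For Asplund spaces of density $\omega_1$ commutativity comes for free, so the dual is $1$-Plichko and the bidual unit ball is Valdivia, see \cite{DG93,K00}.

Larger densities were studied by Kalenda in \cite{K01}, and later in \cite{K20}. The following problem from \cite{K01} is listed as Problem~17 in \cite{AK10}: \emph{does every Asplund space have an equivalent norm whose bidual unit ball is Valdivia, or even one for which the dual space is $1$-Plichko?} The usual example of non-commutative behaviour, the Asplund space $\C([0,\omega_2])$, is of no help here, because its dual is the $1$-Plichko space $\ell_1(\omega_2)$. Our main result is a negative answer, which persists even if we allow passing to superspaces and to continuous images. The example is the long James space $J(\omega_2)$ of Edgar \cite{E80}.

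\begin{thmx}\label{thm:A}
There is an Asplund space $X$ of density $\omega_2$ such that $X^*$ is not isomorphic to a subspace of any Plichko space. In particular, $X^*$ has no countably norming Markushevich basis, and there is no equivalent norm on $X$ for which $(B_{X^{**}},w^*)$ is a continuous image of a Valdivia compact space.
\end{thmx}

By the above, the density is the least possible. Theorem~\ref{thm:A} follows from a general property of subspaces of Plichko spaces (Theorem~\ref{thm:weakLimit}), which applies to $\C([0,\omega_2])$ as well. Kalenda showed that this space is not Plichko \cite{K02} and that $[0,\omega_2]$ is not a continuous image of a Valdivia compact space \cite{K03}. However, subspaces of Plichko spaces need not be Plichko \cite{Ku07}, and the survey \cite[Section~6]{HR24} lists as open both whether $\C([0,\omega_2])$ embeds into a Plichko space and whether $\C([0,\eta])$ fails to be Plichko for all $\eta\geq\omega_2$. The analogous embedding problem for $\C([0,\omega_1])$ and norming Markushevich bases was solved by Russo and Somaglia \cite{RS23}. We settle both questions.

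\begin{thmx}\label{thm:B}
Let $\eta$ be an ordinal. Then the following conditions are equivalent:
\begin{enumerate}
\item $\eta<\omega_2$.
\item $\C([0,\eta])$ is Plichko.
\item $\C([0,\eta])$ is isomorphic to a subspace of a Plichko space.
\end{enumerate}
\end{thmx}

In view of Theorem~\ref{thm:A}, one would like to know which Asplund spaces do have a Plichko dual. This leads to Problem~16 of \cite{AK10}, which asks whether some Radon--Nikod\'ym (or even scattered) Valdivia compact space contains a copy of $[0,\omega_2]$. Recall that a compact space is \emph{Radon--Nikod\'ym} if it is homeomorphic to a weak$^*$ compact subset of the dual of an Asplund space, see \cite{N87}. We show that there is no such space.

\begin{thmx}\label{thm:C}
Let $L$ be a Radon--Nikod\'ym compact space which is a continuous image of a Valdivia compact space. Then the tightness of $L$ is at most $\omega_1$. In particular, $L$ contains no copy of $[0,\omega_2]$.
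\end{thmx}

As pointed out in \cite{AK10}, with reference to \cite[Section~6]{K01}, a negative answer to Problem~16 implies that the dual of a $1$-Plichko Asplund space is $1$-Plichko. We obtain this conclusion for all Asplund subspaces of Plichko spaces. Such subspaces need not be Plichko themselves, see \cite[Section~5]{KK12}.

\begin{thmx}\label{thm:D}
Let $X$ be an Asplund space isomorphic to a subspace of a Plichko space. Then there is a linearly dense set $H\subset X^*$ such that $\{h\in H\colon h(x)\neq0\}$ is countable for every $x\in X$. Consequently, for every equivalent norm on $X$, the space $X^*$ is $1$-Plichko and $(B_{X^{**}},w^*)$ is Valdivia.
\end{thmx}

We use canonical retractions as in the paper \cite{CCS} by Correa, C\'uth and Somaglia, chiefly for Theorems~\ref{thm:C} and~\ref{thm:D}. They attach a canonical retraction to every suitable model, countable or not, and show that commutativity of a skeleton is detected by the uncountable models \cite[Theorem~27]{CCS}. They also show that, in the commutative case, the image of a point of the induced set changes only countably many times along a continuous chain of canonical retractions \cite[Proposition~17]{CCS}. In \cite{CCS} this serves to construct embeddings. A similar count, for chains of length $\omega_2$, appears in the $\Delta$-system type argument behind Theorems~\ref{thm:A} and~\ref{thm:B}.

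The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation and recalls two known facts. Section~\ref{sec:models} contains our two tools concerning canonical retractions, Propositions~\ref{prop:chain} and~\ref{prop:asplundSet}. The first one is used in Section~\ref{sec:nonembedding} to prove Theorems~\ref{thm:A} and~\ref{thm:B}, the second one in Section~\ref{sec:applications} to prove Theorems~\ref{thm:C} and~\ref{thm:D}. Some remaining problems are collected in Section~\ref{sec:questions}. All the results are proved in ZFC.

\section{Notation and preliminary results}\label{sec:prelim}

Banach spaces are real and compact spaces are Hausdorff. A Banach space is \emph{Asplund} if each of its separable subspaces has separable dual. A topological space has \emph{tightness at most $\omega_1$} if every point in the closure of a set $S$ lies in the closure of a subset of $S$ of cardinality at most $\omega_1$. For stationary sets and elementary submodels we refer to \cite{Jech}.

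Let $I$ be a set. For $x\in\er^I$ and $A\subset I$ we put $\suppt(x)=\{i\in I\colon x(i)\neq0\}$, and $x|_A\in\er^I$ denotes the point equal to $x$ on $A$ and to $0$ elsewhere. Further,
\begin{align*}
\Sigma(I)&=\{x\in\er^I\colon|\suppt(x)|\leq\omega\},\\
\Sigma_{\omega_1}(I)&=\{x\in\er^I\colon|\suppt(x)|\leq\omega_1\}.
\end{align*}
We say that $K\subset\er^I$ is a \emph{Valdivia inclusion} if $K$ is compact and $K\cap\Sigma(I)$ is dense in $K$. A compact space is \emph{Valdivia} if it is homeomorphic to such a set. By a \emph{polynomial} we mean a function on $\er^I$ given by a polynomial with rational coefficients in finitely many coordinates. By the Stone--Weierstrass theorem, restrictions of polynomials are dense in $\C(K)$ for every compact $K\subset\er^I$.

A Banach space $Z$ is \emph{Plichko} if there are a linearly dense set $G\subset Z$ and $c>0$ such that the linear subspace
\[
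S_G=\{z^*\in Z^*\colon\{g\in G\colon z^*(g)\neq0\}\text{ is countable}\}
\]
satisfies $\sup\{z^*(z)\colon z^*\in S_G\cap B_{Z^*}\}\geq c\|z\|$ for all $z\in Z$. If this holds with $c=1$, then $Z$ is \emph{$1$-Plichko}. For the equivalence with the definition by Markushevich bases see \cite{K00}. The next fact is standard.

\begin{fact}\label{fact:embedding}
If $Z$ is Plichko and $G$ is as above, then $Z$ has an equivalent norm for which $z^*\mapsto(z^*(g))_{g\in G}$ identifies $(B_{Z^*},w^*)$ with a Valdivia inclusion in $\er^G$. Moreover, the following are equivalent for a Banach space $X$.
\begin{enumerate}[label=(\roman*)]
\item $X$ is isomorphic to a subspace of a Plichko space.
\item For some equivalent norm on $X$, the ball $(B_{X^*},w^*)$ is a continuous image of a Valdivia compact space.
\item $X$ is isomorphic to a subspace of $\C(K)$ for some Valdivia compact space $K$.
\end{enumerate}
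\end{fact}

\begin{proof}
The supremum in the definition is an equivalent norm on $Z$. By the bipolar theorem its dual ball is the weak$^*$ closure of $S_G\cap B_{Z^*}$. This proves the first assertion, and (i)$\Rightarrow$(ii) follows by restricting functionals to the subspace. If $K$ maps continuously onto $B_{X^*}$, then $X\subset\C(B_{X^*})$ embeds into $\C(K)$, so (ii)$\Rightarrow$(iii). Finally, let $K\subset\er^I$ be a Valdivia inclusion and let $G\subset\C(K)$ be the set of all monomials. Then $G$ is linearly dense and $S_G$ contains the evaluations at the points of $K\cap\Sigma(I)$. Thus $\C(K)$ is $1$-Plichko, which gives (iii)$\Rightarrow$(i).
\end{proof}

For Theorem~\ref{thm:D}, and only there, we need the following result. It says that the dual of an Asplund space $X$ has a projectional generator defined on $X$.

\begin{thm}[{\cite{FG88}, see also \cite[Section~8.2]{F97}}]\label{thm:FG}
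Let $X$ be an Asplund space. One can assign to every $x\in X$ a countable set $\Psi(x)\subset X^*$ so that, for every $\qu$-linear subspace $V\subset X$, the restrictions to $\overline V$ of the functionals from $\bigcup_{x\in V}\Psi(x)$ form a linearly dense subset of $(\overline V)^*$.
\end{thm}

\section{Retractions associated to uncountable models}\label{sec:models}

After recalling the canonical retractions of a Valdivia compact space, we prove the two propositions on which the paper rests. Proposition~\ref{prop:chain} concerns arbitrary families of $\omega_2$ continuous functions, while Proposition~\ref{prop:asplundSet} concerns Asplund sets of continuous functions.

\subsection{Preliminaries}

The suitable models of \cite{CCS} reflect a finite list of formulas. It will be slightly more convenient to reflect all of them.

\begin{convention}
In each argument we fix a regular cardinal $\theta>\omega_2$ so large that $H(\theta)$ contains all the spaces under consideration, together with the families and mappings formed from them in the argument. A \emph{suitable model} is an elementary submodel of $(H(\theta),\in)$, of any cardinality. A suitable model $M$ is \emph{large} if $\omega_1\subset M$. When we write that a Banach space belongs to $M$, this includes its operations and its norm.
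\end{convention}

We use the following standard properties without further mention. A suitable model $M$ contains every object definable from its elements, it contains its own finite subsets, and it meets every nonempty set $A\in M$. If $A\in M$ is countable, then $A\subset M$. If $M$ is large, the same holds whenever $|A|\leq\omega_1$.

Next, let $\lambda<\kappa$ be infinite cardinals, let $Y\subset H(\theta)$ have cardinality at most $\lambda$, and let $a_\alpha\in H(\theta)$ for $\alpha<\kappa$. Then there is an increasing chain $(M_\alpha)_{\alpha\leq\kappa}$ of suitable models such that
\begin{equation}\label{eq:chain}
Y\subset M_0,\qquad a_\alpha\in M_{\alpha+1},\qquad|M_\alpha|\leq\max(\lambda,|\alpha|),
\end{equation}
and which is \emph{continuous}, that is, $M_\delta=\bigcup_{\alpha<\delta}M_\alpha$ for every limit ordinal $\delta\leq\kappa$.

The next two lemmas are essentially \cite[Lemmas~22 and~23]{CCS}, see also \cite[Lemma~2.4]{KM06}. We include the short proofs, since we need the first one for supports of cardinality $\omega_1$ too.

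\begin{lemma}\label{lem:restriction}
Let $M$ be a suitable model and $S,I\in M$. Suppose that either $S\subset\Sigma(I)$, or $S\subset\Sigma_{\omega_1}(I)$ and $M$ is large. Then $x|_{I\cap M}\in\overline{S\cap M}$ for every $x\in\overline S$.
\end{lemma}

\begin{proof}
Let $F\subset I$ be finite and, for $i\in F$, let $U_i$ be an open interval with rational endpoints containing $x|_{I\cap M}(i)$. The set
\[
\{s\in S\colon s(i)\in U_i\text{ for all }i\in F\cap M\}
\]
belongs to $M$, and it is nonempty because $x\in\overline S$. So it contains some $s\in M$. In both cases $\suppt(s)\subset M$, hence $s(i)=0\in U_i$ for $i\in F\setminus M$.
\end{proof}

Let $K\subset\er^I$ be a Valdivia inclusion and let $M$ be a suitable model with $K,I\in M$. By Lemma~\ref{lem:restriction} applied to $S=K\cap\Sigma(I)$, the formula
\[
r_M(x)=x|_{I\cap M},\qquad x\in K,
\]
defines a continuous retraction $r_M\colon K\to K$. It is the \emph{canonical retraction} associated to $M$.

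\begin{lemma}\label{lem:canonical}
In this situation, $f\circ r_M=f$ for every $f\in\C(K)\cap M$, and $f\circ r_M\in\overline{\C(K)\cap M}$ for every $f\in\C(K)$.
\end{lemma}

\begin{proof}
Every $f\in\C(K)$ is a uniform limit of polynomials, so it depends on a countable set of coordinates. If $f\in M$, such a set can be found in $M$, and then it is contained in $I\cap M$. This gives the first assertion. If $p$ is a polynomial, then $p\circ r_M$ is the restriction to $K$ of a polynomial in coordinates from $I\cap M$, so it belongs to $M$. The second assertion follows by approximation.
\end{proof}

\subsection{Chains of canonical retractions}

We now combine a counting of jumps, similar to that in \cite[Proposition~17]{CCS}, with a pressing down argument, as in the familiar proof of the $\Delta$-system lemma. The point is that the set $W$ below has cardinality $\omega_2$, while the exceptional sets are countable.

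\begin{prop}\label{prop:chain}
Let $K\subset\er^I$ be a Valdivia inclusion, let $f_\alpha\in\C(K)$ for $\alpha<\omega_2$, and let $\varepsilon>0$. Then there are $g\in\C(K)$ and $W\subset\omega_2$ with $|W|=\omega_2$ such that the set
\[
\{\alpha\in W\colon|f_\alpha(x)-g(x)|>\varepsilon\}
\]
is countable for every $x\in K\cap\Sigma(I)$.
\end{prop}

\begin{proof}
Take a continuous increasing chain $(M_\alpha)_{\alpha<\omega_2}$ of suitable models of cardinality at most $\omega_1$ such that $K,I\in M_0$ and $f_\alpha\in M_{\alpha+1}$. Write $r_\alpha=r_{M_\alpha}$. For every limit ordinal $\delta<\omega_2$, Lemma~\ref{lem:canonical} provides $g_\delta\in\C(K)\cap M_\delta$ with
\[
\|f_\delta\circ r_\delta-g_\delta\|\leq\varepsilon.
\]
By continuity of the chain, $g_\delta\in M_{\gamma(\delta)}$ for some $\gamma(\delta)<\delta$. By Fodor's lemma, $\gamma(\delta)$ has a constant value $\gamma$ on a stationary set. Since $|M_\gamma|\leq\omega_1$, there are $g\in\C(K)$ and a set $W$ of $\omega_2$ limit ordinals such that $g_\delta=g$ for all $\delta\in W$.

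Fix $x\in K\cap\Sigma(I)$. The sets $M_{\delta+1}\setminus M_\delta$ are pairwise disjoint, so only countably many of them meet $\suppt(x)$. For all the other $\delta\in W$ we have $r_{\delta+1}(x)=r_\delta(x)$, and Lemma~\ref{lem:canonical} gives
\[
|f_\delta(x)-g(x)|=|f_\delta(r_{\delta+1}(x))-g(x)|=|f_\delta(r_\delta(x))-g_\delta(x)|\leq\varepsilon.\qedhere
\]
\end{proof}

\subsection{Canonical retractions and Asplund sets}

This subsection is not needed for Theorems~\ref{thm:A} and~\ref{thm:B}. For a nonempty bounded set $\B\subset\C(K)$ consider the pseudometric $\rho_\B(x,y)=\sup_{f\in\B}|f(x)-f(y)|$ on $K$. We use the following classical notion, cf.\ \cite{F97,N87}.

\begin{defin}
A bounded set $\A\subset\C(K)$ is an \emph{Asplund set} if $(K,\rho_\B)$ is separable for every nonempty countable $\B\subset\A$.
\end{defin}

If $E$ is an Asplund space and $\varphi\colon K\to(E^*,w^*)$ is continuous, then
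\begin{equation}\label{eq:asplundSet}
\A_\varphi=\{x\mapsto\varphi(x)(e)\colon e\in B_E\}
\end{equation}
is an Asplund set. Indeed, for a countable $\B\subset\A_\varphi$ there is a separable subspace $E_0\subset E$ with $\rho_\B(x,y)\leq\|(\varphi(x)-\varphi(y))|_{E_0}\|$, and $E_0^*$ is separable.

The traces of suitable models on $\omega_1$ are ordinals, so there are only countably many traces on any countable subset of $\omega_1$. On $\omega_2$ the situation is different. The next lemma is a form of a theorem of Baumgartner and Taylor \cite{BT82} on closed unbounded subsets of $[\omega_2]^{\leq\omega}$. We recall the known splitting argument for completeness.

\begin{lemma}\label{lem:BT}
For every countable $Y\subset H(\theta)$ there are a countable set $B\subset\omega_2$ and suitable models $N_\sigma\supset Y$, $\sigma\in2^\omega$, such that the sets $N_\sigma\cap B$ are pairwise distinct.
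\end{lemma}

\begin{proof}
Fix Skolem functions for $H(\theta)$ and let $\Hull(A)$ be the closure of $A$ under them. For every $\alpha<\omega_2$ of cofinality $\omega$ choose a countable cofinal set $c_\alpha\subset\alpha$, and consider the countable set $H_\alpha=\Hull(Y\cup c_\alpha)$.

We \emph{claim} that for every stationary set $S\subset\omega_2$ of ordinals of cofinality $\omega$ there is $\gamma<\omega_2$ such that both
\[
S^1_\gamma=\{\alpha\in S\colon\gamma\in H_\alpha\}\quad\text{and}\quad S^0_\gamma=S\setminus S^1_\gamma
\]
are stationary. Given $\xi<\omega_2$, apply Fodor's lemma to the function which assigns to $\alpha\in S$, $\alpha>\xi$, the least element of $c_\alpha$ above $\xi$. We obtain $\gamma>\xi$ with $S^1_\gamma$ stationary. So there is a set $\Gamma\subset\omega_2$ of cardinality $\omega_1$ such that $S^1_\gamma$ is stationary for all $\gamma\in\Gamma$. No $H_\alpha$ contains $\Gamma$, hence $S=\bigcup_{\gamma\in\Gamma}S^0_\gamma$. A union of $\omega_1$ nonstationary subsets of $\omega_2$ is nonstationary, and the claim follows.

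Starting from the set $S_\emptyset$ of all $\alpha<\omega_2$ of cofinality $\omega$, use the claim to choose stationary sets $S_s$ and ordinals $\gamma_s$, $s\in2^{<\omega}$, such that
\[
S_{s^\frown1}=\{\alpha\in S_s\colon\gamma_s\in H_\alpha\},\qquad S_{s^\frown0}=S_s\setminus S_{s^\frown1}.
\]
Put $B=\{\gamma_s\colon s\in2^{<\omega}\}$ and $N_\sigma=\Hull(Y\cup\{\gamma_{\sigma|n}\colon\sigma(n)=1\})$. It suffices to check that $\gamma_{\sigma|m}\notin N_\sigma$ whenever $\sigma(m)=0$. Otherwise there is $k>m$ with
\[
\gamma_{\sigma|m}\in\Hull(Y\cup\{\gamma_{\sigma|n}\colon n<k,\ \sigma(n)=1\}).
\]
For $\alpha\in S_{\sigma|k}$ this hull is contained in $H_\alpha$, whereas $\gamma_{\sigma|m}\notin H_\alpha$, a contradiction.
\end{proof}

By Lemma~\ref{lem:canonical}, the equality $f(r_M(x))=f(x)$ holds when the function $f$ belongs to $M$. For Asplund sets and large models it is enough that the point $x$ belongs to $M$.

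\begin{prop}\label{prop:asplundSet}
Let $K\subset\er^I$ be a Valdivia inclusion and let $\A\subset\C(K)$ be an Asplund set. If $M$ is a large suitable model with $K,I,\A\in M$, then
\[
f(r_M(x))=f(x)\qquad\text{for all }f\in\A\text{ and }x\in K\cap M.
\]
\end{prop}

\begin{proof}
Suppose that $|f(r_M(x))-f(x)|>5\varepsilon$ for some $f\in\A$, $x\in K\cap M$ and rational $\varepsilon>0$. Choose a finite set $F\subset I$ and a polynomial $p$ in the coordinates from $F$ such that $|f-p|<\varepsilon$ on $K$. Put $R=F\cap M$. Then $R\in M$ and $p(r_M(x))=p(x|_R)$, so $|p(x|_R)-p(x)|>3\varepsilon$.

Let $\T$ be the set of all triples $(f',p',F')$ such that $f'\in\A$, $F'$ is a finite set with $R\subset F'\subset I$, $p'$ is a polynomial in the coordinates from $F'$, and
\begin{equation}\label{eq:triples}
|f'-p'|<\varepsilon\text{ on }K,\qquad|p'(x|_R)-p'(x)|>3\varepsilon.
\end{equation}
Then $\T\in M$ and $(f,p,F)\in\T$. The second inequality in \eqref{eq:triples} forces $F'\setminus R\neq\emptyset$. By Zorn's lemma and elementarity, there is $\T_0\in M$ which is maximal among the subsets of $\T$ whose distinct members have disjoint sets $F'\setminus R$. If $|\T_0|\leq\omega_1$, then $\T_0\subset M$ because $M$ is large, so all these sets are contained in $M$. The nonempty set $F\setminus R$ is disjoint from $M$, which contradicts maximality. Hence there is a sequence $(f_\gamma,p_\gamma,F_\gamma)_{\gamma<\omega_2}$ in $\T$ such that the sets $F_\gamma\setminus R$ are pairwise disjoint.

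Apply Lemma~\ref{lem:BT} to $Y=\{K,I,R,(F_\gamma)_{\gamma<\omega_2}\}$ and consider the points $x_\sigma=r_{N_\sigma}(x)\in K$, $\sigma\in2^\omega$. Let $\gamma<\omega_2$. If $\gamma\in N_\sigma$, then $F_\gamma\subset N_\sigma$. If $\gamma\notin N_\sigma$, then $F_\gamma\cap N_\sigma=R$, because $R\subset N_\sigma$ and $\gamma$ is definable from the elements of $Y$ and any element of $F_\gamma\setminus R$. Therefore
\[
p_\gamma(x_\sigma)=\begin{cases}p_\gamma(x),&\gamma\in N_\sigma,\\ p_\gamma(x|_R),&\gamma\notin N_\sigma.\end{cases}
\]
For $\sigma\neq\tau$ there is $\gamma\in B$ belonging to exactly one of $N_\sigma$ and $N_\tau$, and \eqref{eq:triples} yields
\[
|f_\gamma(x_\sigma)-f_\gamma(x_\tau)|\geq|p_\gamma(x)-p_\gamma(x|_R)|-2\varepsilon>\varepsilon.
\]
Thus the points $x_\sigma$ form an uncountable $\varepsilon$-separated set in $(K,\rho_\B)$, where $\B=\{f_\gamma\colon\gamma\in B\}$ is a countable subset of $\A$. This is a contradiction.
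\end{proof}

\section{Spaces which do not embed into Plichko spaces}\label{sec:nonembedding}

The main result of this section is Theorem~\ref{thm:weakLimit}, a weak completeness property of subspaces of Plichko spaces. Theorems~\ref{thm:A} and~\ref{thm:B} are then obtained by exhibiting long sequences which violate it.

\subsection{Weak convergence of long sequences}

\begin{defin}
Let $(x_\alpha)_{\alpha<\omega_2}$ be a bounded family in a Banach space. For $n\geq1$ put
\[
v_n=\sup\Big\{\Big\|\sum_{i=1}^n(x_{\beta_i}-x_{\alpha_i})\Big\|\colon\alpha_1<\beta_1<\dots<\alpha_n<\beta_n<\omega_2\Big\}.
\]
We say that the family has \emph{sublinear variation} if $v_n/n\to0$.
\end{defin}

\begin{thm}\label{thm:weakLimit}
Let $X$ be a Banach space isomorphic to a subspace of a Plichko space. Then every bounded family $(x_\alpha)_{\alpha<\omega_2}$ in $X$ with sublinear variation converges weakly, as $\alpha\to\omega_2$, to an element of $X$.
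\end{thm}

\begin{proof}
The statement is invariant under isomorphisms, so by Fact~\ref{fact:embedding} we may assume that $X\subset\C(K)$, where $K\subset\er^I$ is a Valdivia inclusion.

The limit $\lim_\alpha\mu(x_\alpha)$ exists for every $\mu\in\C(K)^*$. Indeed, otherwise there are $a<b$ such that each of the inequalities $\mu(x_\alpha)<a$ and $\mu(x_\alpha)>b$ holds for cofinally many $\alpha$. Then $n(b-a)\leq\|\mu\|v_n$ for all $n$, which is impossible. So $(x_\alpha)$ converges weak$^*$ to some $z\in\C(K)^{**}$. Since $X$ is weakly closed in $\C(K)$, it is enough to prove that $z\in\C(K)$.

Fix $\varepsilon>0$ and $n$ with $v_n/n\leq\varepsilon$. Let $g$ and $W$ be given by Proposition~\ref{prop:chain} for the family $(x_\alpha)$. Let $\xi<\omega_2$. As $|W|=\omega_2$, there are ordinals $\xi<\alpha_1<\dots<\alpha_{n+1}<\omega_2$ such that $W\cap(\alpha_i,\alpha_{i+1})$ is uncountable for $i=1,\dots,n$. Put
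\[
y_\xi=\frac1n\sum_{i=1}^nx_{\alpha_i}.
\]
Given $k\in K\cap\Sigma(I)$, the choice of $W$ allows us to pick $\beta_i\in W\cap(\alpha_i,\alpha_{i+1})$, depending on $k$, with $|x_{\beta_i}(k)-g(k)|\leq\varepsilon$. Then
\[
|y_\xi(k)-g(k)|\leq\frac1n\Big\|\sum_{i=1}^n(x_{\beta_i}-x_{\alpha_i})\Big\|+\frac1n\sum_{i=1}^n|x_{\beta_i}(k)-g(k)|\leq2\varepsilon.
\]
The function $y_\xi$ does not depend on $k$, and $K\cap\Sigma(I)$ is dense in $K$. Hence $\|y_\xi-g\|\leq2\varepsilon$.

Each $y_\xi$ is a convex combination of vectors $x_\alpha$ with $\alpha>\xi$, so $y_\xi\to z$ weak$^*$ as $\xi\to\omega_2$. It follows that $\|z-g\|\leq2\varepsilon$. Since $\varepsilon$ was arbitrary and $\C(K)$ is norm closed in its bidual, $z\in\C(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
It is known that $\C([0,\eta])$ is even $1$-Plichko for $\eta<\omega_2$, see \cite{K02,K20}. This gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial. Let $\eta\geq\omega_2$ and let $x_\alpha\in\C([0,\eta])$ be the characteristic function of $[0,\alpha]$, $\alpha<\omega_2$. Then $v_n=1$ for all $n$. The pointwise limit of $(x_\alpha)$ is the characteristic function of $[0,\omega_2)$, which is discontinuous at $\omega_2$. By Theorem~\ref{thm:weakLimit}, condition (3) fails.
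\end{proof}

\subsection{The long James space}

For a real function $f$ defined on a set of ordinals put
\[
\var(f)=\sup\Big(\sum_{i=1}^n|f(\xi_i)-f(\xi_{i-1})|^2\Big)^{1/2},
\]
the supremum being taken over all finite sequences $\xi_0<\dots<\xi_n$ in the domain of $f$. The \emph{long James space} of \cite{E80} is the Banach space
\[
J(\eta)=\{f\in\C([0,\eta])\colon f(0)=0,\ \var(f)<\infty\}
\]
with the norm $\var$. The space $J(\omega)$ is isomorphic to the classical quasi-reflexive space of James \cite{J50}, so its dual is separable. The following lemma goes back to \cite{E80}; we give a direct argument.

\begin{lemma}\label{lem:james}
$J(\omega_2)$ is an Asplund space of density $\omega_2$.
\end{lemma}

\begin{proof}
We first show by induction that $J(\eta)^*$ is separable for every $\eta<\omega_1$. This is clear for $\eta\leq\omega$, and $J(\eta+1)$ is isomorphic to $J(\eta)\oplus\er$. Let $\eta>\omega$ be a countable limit ordinal. Choose $0=\eta_0<\eta_1<\dots$ with supremum $\eta$ and put $E=\{\eta_n\colon n\in\omega\}\cup\{\eta\}$. Restriction to $E$ defines a bounded operator $T\colon J(\eta)\to J(\omega)$. It is onto, as one sees by considering functions constant on each interval $(\eta_n,\eta_{n+1}]$.

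Let $f\in\ker T$ and let $f_n$ be the restriction of $f$ to $[\eta_n,\eta_{n+1}]$. Then
\begin{equation}\label{eq:james}
\sum_n\var(f_n)^2\leq\var(f)^2\leq2\sum_n\var(f_n)^2.
\end{equation}
The first inequality follows by concatenating sequences. For the second one, suppose that $\xi<\xi'$ do not lie in a common interval $[\eta_n,\eta_{n+1}]$, and let $\zeta$ and $\zeta'$ be the first and the last point of $E\cap[\xi,\xi']$. Since $f(\zeta)=f(\zeta')=0$,
\[
|f(\xi')-f(\xi)|^2\leq2|f(\zeta)-f(\xi)|^2+2|f(\xi')-f(\zeta')|^2,
\]
and each of $[\xi,\zeta]$, $[\zeta',\xi']$ is a singleton or lies in some $[\eta_n,\eta_{n+1}]$. Applying this to the terms of a sum defining $\var(f)$ gives \eqref{eq:james}. Thus $\ker T$ embeds into the $\ell_2$-sum of countably many spaces $J(\zeta_n)$ with $\zeta_n<\eta$, so it has separable dual. The same is true of $J(\eta)/\ker T\cong J(\omega)$, and therefore of $J(\eta)$.

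Call $\alpha<\omega_2$ a \emph{jump} of $f\in J(\omega_2)$ if $f(\alpha+1)\neq f(\alpha)$. Every $f$ has countably many jumps, because $\var(f)<\infty$. By continuity and transfinite induction, $f$ is constant on $[\xi,\xi']$ if it has no jump in $[\xi,\xi')$. For a countable $A\subset\omega_2$, let $J_A$ be the closed subspace of functions all of whose jumps lie in $A$. The closure $C$ of $\{0\}\cup\{\alpha+1\colon\alpha\in A\}$ is a countable closed set of ordinals, so it may be identified with $[0,\eta]$ for some $\eta<\omega_1$. For $f\in J_A$ and $\xi\leq\omega_2$ we have $f(\xi)=f(\max(C\cap[0,\xi]))$. Hence restriction to $C$ embeds $J_A$ isometrically into $J(\eta)$, and both $J_A^*$ and $J_A$ are separable.

Every separable subspace lies in some $J_A$, so $J(\omega_2)$ is Asplund. There is a cofinal family of $\omega_2$ countable subsets of $\omega_2$, so the density is at most $\omega_2$. It is not smaller, since the characteristic functions of the intervals $(\gamma,\omega_2]$, $\gamma<\omega_2$, form a $1$-separated set.
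\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:james}, $X=J(\omega_2)$ is an Asplund space of density $\omega_2$. For $\alpha\leq\omega_2$ let $e_\alpha\in B_{X^*}$ be the evaluation at $\alpha$. If $\alpha_1<\beta_1<\dots<\alpha_n<\beta_n$ and $f\in X$, then the Cauchy--Schwarz inequality gives
\[
\Big|\sum_{i=1}^n(e_{\beta_i}-e_{\alpha_i})(f)\Big|\leq\sqrt n\Big(\sum_{i=1}^n|f(\beta_i)-f(\alpha_i)|^2\Big)^{1/2}\leq\sqrt n\,\var(f).
\]
So $(e_\alpha)_{\alpha<\omega_2}$ has sublinear variation. It converges weak$^*$ to $e_{\omega_2}$, because the elements of $X$ are continuous.

Suppose that $X^*$ is isomorphic to a subspace of a Plichko space. By Theorem~\ref{thm:weakLimit}, $(e_\alpha)_{\alpha<\omega_2}$ converges weakly, necessarily to $e_{\omega_2}$. Then $e_{\omega_2}$ belongs to the norm closed linear span of this family, and hence to the closed linear span of $\{e_\alpha\colon\alpha\leq\gamma\}$ for some $\gamma<\omega_2$. But all these functionals vanish at the characteristic function of $(\gamma,\omega_2]$, and $e_{\omega_2}$ does not. This contradiction proves the first assertion. The assertion about the bidual ball follows from Fact~\ref{fact:embedding} applied to $X^*$.
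\end{proof}

\section{Applications to Radon--Nikod\'ym compacta and Asplund spaces}\label{sec:applications}

We turn to the consequences of Proposition~\ref{prop:asplundSet}. It allows us to replace a point by one with support of cardinality at most $\omega_1$, without changing the values of the functions from a given Asplund set.

\subsection{Radon--Nikod\'ym compacta}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We may assume that $L$ is a weak$^*$ compact subset of the dual of an Asplund space. Let $K\subset\er^I$ be a Valdivia inclusion and let $\varphi\colon K\to L$ be a continuous surjection. By Proposition~\ref{prop:asplundSet} applied to the set $\A_\varphi$ from \eqref{eq:asplundSet},
\begin{equation}\label{eq:phi}
\varphi(r_M(x))=\varphi(x)\quad\text{if $M$ is large and }x,K,I,\A_\varphi\in M.
\end{equation}
Taking $|M|=\omega_1$, we see that every fibre of $\varphi$ meets $\Sigma_{\omega_1}(I)$.

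Let $S\subset L$ and $y\in\overline S$. The set $S'=\varphi^{-1}[S]\cap\Sigma_{\omega_1}(I)$ satisfies $\varphi[S']=S$, so by compactness there is $x\in\overline{S'}$ with $\varphi(x)=y$. Choose a large suitable model $M$ of cardinality $\omega_1$ with $x,S',K,I,\A_\varphi\in M$. By Lemma~\ref{lem:restriction} we have $r_M(x)\in\overline{S'\cap M}$, and \eqref{eq:phi} gives
\[
y=\varphi(r_M(x))\in\overline{\varphi[S'\cap M]}.
\]
Here $\varphi[S'\cap M]$ is a subset of $S$ of cardinality at most $\omega_1$. So $L$ has tightness at most $\omega_1$. This property passes to subspaces and fails for $[0,\omega_2]$.
\end{proof}

\begin{cor}\label{cor:supports}
If $K\subset\er^I$ is a Valdivia inclusion and $K$ is Radon--Nikod\'ym, then $K\subset\Sigma_{\omega_1}(I)$.
\end{cor}

\begin{proof}
Use \eqref{eq:phi} with $\varphi$ one-to-one and $|M|=\omega_1$.
\end{proof}

The next corollary gives a second proof, and an extension, of the main implication of Theorem~\ref{thm:B}.

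\begin{cor}\label{cor:tightness}
If an Asplund space $X$ is isomorphic to a subspace of a Plichko space, then $(B_{X^*},w^*)$ has tightness at most $\omega_1$. In particular, if $L$ is a scattered compact space of tightness greater than $\omega_1$, then $\C(L)$ does not embed into any Plichko space.
\end{cor}

\begin{proof}
By Fact~\ref{fact:embedding}, Theorem~\ref{thm:C} applies to the dual ball of some equivalent norm on $X$, and this ball contains a positive multiple of $B_{X^*}$. If $L$ is scattered, then $\C(L)$ is Asplund (see e.g.\ \cite{F97}) and $L$ embeds into its dual ball.
\end{proof}

\subsection{Asplund subspaces of Plichko spaces}

For a Banach space $X$ and a suitable model $M$ with $X\in M$ we write
\[
X_M=\overline{X\cap M},\qquad Y_M=\overline{X^*\cap M},
\]
both closures being taken in the norm topology. These are linear subspaces, because $X\cap M$ and $X^*\cap M$ are $\qu$-linear. The first lemma is a known reformulation of Theorem~\ref{thm:FG}, cf.\ \cite{Ku09}.

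\begin{lemma}\label{lem:FGmodels}
If $X$ is Asplund and $X\in M$, then restriction to $X_M$ is an isometry of $Y_M$ onto $(X_M)^*$.
\end{lemma}

\begin{proof}
By elementarity, $\|f\|=\sup\{f(x)\colon x\in B_X\cap M\}$ for $f\in X^*\cap M$, so the restriction is an isometry on $Y_M$. The model $M$ contains a mapping $\Psi$ as in Theorem~\ref{thm:FG}, and $\Psi(x)\subset M$ for $x\in X\cap M$. Taking $V=X\cap M$, we see that the range of the isometry is dense.
\end{proof}

The second lemma is the main step. It shows that an Asplund subspace of a Plichko space is invariant under the projections associated to large models.

\begin{lemma}\label{lem:invariance}
Let $Z$ be a Banach space and let $G\subset Z$ be a linearly dense set such that $K=(B_{Z^*},w^*)\subset\er^G$ is a Valdivia inclusion. Regard $Z$ as a subspace of $\C(K)$. Let $X$ be a closed Asplund subspace of $Z$ and let $M$ be a large suitable model with $X,Z,G,K\in M$. Then
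\[
P_Mx=x\circ r_M,\qquad x\in X,
\]
defines a projection of $X$ onto $X_M$ with $\|P_M\|\leq1$ and $P_M^*[X^*]=Y_M$.
\end{lemma}

\begin{proof}
For $g\in G$ we have $g\circ r_M=g$ if $g\in M$, and $g\circ r_M=0$ otherwise. Thus $Q_Mz=z\circ r_M$ defines a projection on $Z$ of norm at most one, with range contained in $\overline{Z\cap M}$. By Lemma~\ref{lem:canonical}, it is the identity on $Z\cap M$. The set $B_X\subset\C(K)$ is of the form \eqref{eq:asplundSet}, with $\varphi\colon K\to X^*$ the restriction map. So Proposition~\ref{prop:asplundSet} shows that
\begin{equation}\label{eq:agree}
r_N(k)\text{ and }k\text{ agree on }X
\end{equation}
whenever $N$ is a large suitable model with $X,Z,G,K\in N$ and $k\in K\cap N$.

Let us prove that $Q_M[X]\subset X$. Consider the closed set $E=K\cap X^\perp$ and put $S=E\cap\Sigma_{\omega_1}(G)$. Given $k\in E$ and a finite set $F\subset G$, take $N$ as above with $|N|=\omega_1$ and $F\subset N$. Then $r_N(k)\in S$ by \eqref{eq:agree}, and $r_N(k)$ agrees with $k$ on $F$. Hence $\overline S=E$. Since $S\in M$ and $M$ is large, Lemma~\ref{lem:restriction} gives $r_M[E]\subset E$. Therefore $k(Q_Mx)=r_M(k)(x)=0$ for all $x\in X$ and $k\in E$, and $Q_Mx\in X$ by the Hahn--Banach theorem.

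Thus $P_M$ is a projection on $X$ which is the identity on $X_M$. Given $x\in X$ and a rational $\varepsilon>0$, choose $z\in Z\cap M$ with $\|P_Mx-z\|<\varepsilon$. As $P_Mx\in X$, elementarity provides $x'\in X\cap M$ with $\|x'-z\|<\varepsilon$. It follows that $P_M[X]=X_M$.

Every $f\in X^*\cap M$ is an integer multiple of the restriction to $X$ of some $k\in K\cap M$, by the Hahn--Banach theorem and elementarity. So \eqref{eq:agree} with $N=M$ gives $f\circ P_M=f$, and $P_M^*$ is the identity on $Y_M$. For an arbitrary $f\in X^*$, Lemma~\ref{lem:FGmodels} provides $f'\in Y_M$ which agrees with $f$ on $X_M$. Then $P_M^*f=P_M^*f'=f'\in Y_M$.
\end{proof}

It remains to carry out the usual induction along a chain of projections, in the manner of \cite[Section~4.2]{CCS}.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Call a set $H\subset X^*$ \emph{good for $X$} if it is linearly dense and $\{h\in H\colon h(x)\neq0\}$ is countable for every $x\in X$. This notion does not depend on the choice of an equivalent norm. If $H$ is good for $X$, then $X\subset S_H\subset X^{**}$. So $X^*$ is $1$-Plichko, and $B_{X^{**}}\subset\er^H$ is a Valdivia inclusion by Goldstine's theorem. We construct a good set by induction on $\kappa=\dens X$. If $X$ is separable, any countable dense subset of $X^*$ is good.

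Let $\kappa=\omega_1$. This is the known case, and here no embedding is needed. By \eqref{eq:chain} there is a continuous chain $(M_\alpha)_{\alpha\leq\omega_1}$ of suitable models such that $X\in M_0$, $M_\alpha$ is countable for $\alpha<\omega_1$, and $X\cap M_{\omega_1}$ is dense in $X$. Write $X_\alpha=X_{M_\alpha}$ and $Y_\alpha=Y_{M_\alpha}$. Lemma~\ref{lem:FGmodels} gives $Y_{\omega_1}=X^*$ and
\[
Y_{\alpha+1}=Y_\alpha+(Y_{\alpha+1}\cap X_\alpha^\perp),\qquad\alpha<\omega_1.
\]
Let $H$ be the union of a countable dense subset of $Y_0$ and of countable dense subsets $H_\alpha$ of $Y_{\alpha+1}\cap X_\alpha^\perp$, $\alpha<\omega_1$. By transfinite induction and continuity of the chain, the closed linear span of $H$ contains $Y_\alpha$ for all $\alpha\leq\omega_1$. Every $x\in X$ lies in some $X_\alpha$ with $\alpha<\omega_1$, and then it is annihilated by $H_\beta$ for all $\beta\geq\alpha$. So $H$ is good for $X$.

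Let $\kappa\geq\omega_2$. By Fact~\ref{fact:embedding} we may assume, after renorming, that $X,Z,G,K$ are as in Lemma~\ref{lem:invariance}. By \eqref{eq:chain} with $\lambda=\omega_1$ there is a continuous chain $(M_\alpha)_{\alpha\leq\kappa}$ of large suitable models such that $X,Z,G,K\in M_0$, $|M_\alpha|<\kappa$ for $\alpha<\kappa$, and $X\cap M_\kappa$ is dense in $X$. Define $X_\alpha$ and $Y_\alpha$ as before and put $P_\alpha=P_{M_\alpha}$. For $\alpha<\kappa$ the space $X_\alpha$ is an Asplund subspace of $Z$ of density less than $\kappa$, so there is a set $H_\alpha\subset(X_\alpha)^*$ which is good for $X_\alpha$. The operator $P_{\alpha+1}-P_\alpha$ takes values in $X_{\alpha+1}$, and we may put
\[
H=\{h\circ P_0\colon h\in H_0\}\cup\bigcup_{\alpha<\kappa}\{h\circ(P_{\alpha+1}-P_\alpha)\colon h\in H_{\alpha+1}\}.
\]
The closed linear span of $H$ contains $P_0^*[X^*]$ and $(P_{\alpha+1}^*-P_\alpha^*)[X^*]$ for all $\alpha<\kappa$. By Lemma~\ref{lem:invariance} we have $P_\alpha^*[X^*]=Y_\alpha$, and $Y_\delta$ is the norm closure of $\bigcup_{\alpha<\delta}Y_\alpha$ for every limit ordinal $\delta\leq\kappa$. By transfinite induction, the closed linear span of $H$ contains $Y_\kappa=X^*$.

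Finally, let $x\in X$. Then $x$ lies in the closed linear span of a countable set $G_0\subset G$, and $P_{\alpha+1}x=P_\alpha x$ unless $G_0$ meets $M_{\alpha+1}\setminus M_\alpha$. So only countably many of the vectors $(P_{\alpha+1}-P_\alpha)x$ are nonzero. Each of them is annihilated by all but countably many elements of the corresponding set $H_{\alpha+1}$, and the same holds for $P_0x$ and $H_0$. Hence $H$ is good for $X$.
\end{proof}

\section{Open questions and remarks}\label{sec:questions}

The cardinals in our results cannot be lowered. The space $[0,\omega_1]$ is scattered and Valdivia, and its tightness is $\omega_1$. So the bound in Theorem~\ref{thm:C} is attained. The characteristic functions of the intervals $[0,\alpha]$, $\alpha<\omega_1$, in the $1$-Plichko space $\C([0,\omega_1])$ show that Theorem~\ref{thm:weakLimit} fails for families indexed by $\omega_1$.

The sufficient condition in Theorem~\ref{thm:D} is not necessary for $X^*$ to be Plichko, as $X=\C([0,\omega_2])$ shows. On the other hand, the dual ball of the space from Theorem~\ref{thm:A} contains $[0,\omega_2]$. We do not know whether the conclusion of Corollary~\ref{cor:tightness} is already sufficient.

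\begin{question}
Let $X$ be an Asplund space such that $(B_{X^*},w^*)$ has tightness at most $\omega_1$. Is $X^*$ Plichko?
\end{question}

Theorem~\ref{thm:weakLimit} cannot distinguish Plichko spaces from their subspaces, so our method leaves the following open.

\begin{question}
Let $X$ be an Asplund space such that $X^*$ embeds into a Plichko space. Is $X^*$ Plichko?
\end{question}

Some assumption on $L$ is needed in Theorem~\ref{thm:C}, since the Valdivia compact space $\{0,1\}^{\omega_2}$ contains $[0,\omega_2]$. Radon--Nikod\'ym compacta are exactly those fragmented by a lower semicontinuous metric \cite{N87}, and our proof does not apply if lower semicontinuity is dropped.

\begin{question}
Is there, in ZFC, a fragmentable Valdivia compact space containing a copy of $[0,\omega_2]$?
\end{question}

\end{document}
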